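\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\op}{{\mathrm{op}}}

\begin{document}

\title[Large deviations by sorting]{Large Deviations for Random Matrices by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Varadhan proved a large deviation principle for the eigenvalues of order $n$ of a symmetric $n\times n$ matrix whose independent, identically distributed entries have tails lighter than every Gaussian. They also proved a principle for the matrix itself in the cut metric. We give a short, self-contained proof of both results. The rows and columns of a symmetric matrix can be sorted so that it is close to its block averages at all fine scales simultaneously. For sorted matrices of bounded rate, weak convergence implies convergence in operator norm. The upper bound then reduces to Chernoff's inequality for finitely many half-spaces.
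\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{x_{i,j}\}$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent with law $\mu$. For centered entries of finite variance, the bulk of the spectrum lives on the scale $\sqrt n$. It is described there by Wigner's law \cite{wigner}, and its large deviations in the Gaussian case were found by Ben Arous and Guionnet \cite{bg}. This note concerns the scale $n$, where the large deviations were determined by Chatterjee and Varadhan \cite{cv12}. Their hypothesis, in force throughout, is
\begin{equation}\label{tail}
b_\theta:=\log\int e^{\theta x^2}\mu(dx)<\infty\qquad\text{for every }\theta>0.
\end{equation}
We write
$$
\Lambda(t)=\log\int e^{tx}\mu(dx),\qquad h(x)=\sup_{t\in\bbR}\,[tx-\Lambda(t)].
$$
The function $\Lambda$ is finite, smooth and convex. The function $h$ is convex, lower semicontinuous and nonnegative, and it vanishes at the mean $\Lambda'(0)$.

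Let $\cS$ be the space of square summable multisets of nonzero real numbers. For $S\in\cS$, list the positive elements as $u_1^+(S)\ge u_2^+(S)\ge\cdots$ and the negative ones as $u_1^-(S)\le u_2^-(S)\le\cdots$, padding finite lists with zeros. The metric on $\cS$ is
$$
d(S,S')=\sum_{j\ge1}2^{-j-1}\bigl(|u_j^+(S)-u_j^+(S')|+|u_j^-(S)-u_j^-(S')|\bigr).
$$
The nonzero eigenvalues of $X/n$ form a random element of $\cS$, with law $P_n$.

The rate function is expressed through kernels. Let $D=[0,1]^2$, and let $\cK$ be the Hilbert space of real symmetric functions in $L^2(D)$. Each $k\in\cK$ is a compact self-adjoint operator on $L^2[0,1]$, with nonzero eigenvalues $S(k)\in\cS$. Put
$$
I(k)=\frac12\int_D h(k(x,y))\,dx\,dy,\qquad J(S)=\inf_{k:\,S(k)=S}I(k).
$$
Let $J_i^n=[\frac{i-1}n,\frac in)$, and let $\cK_n$ consist of the kernels that are constant on every square $J_i^n\times J_j^n$. We identify $X$ with the kernel $k\in\cK_n$ equal to $x_{i,j}$ on $J_i^n\times J_j^n$, and call its law $Q_n$. This kernel has the same nonzero eigenvalues as $X/n$.

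With $(\phi\otimes\psi)(x,y)=\phi(x)\psi(y)$, the cut norm and the operator norm are
$$
\|k\|_\square=\sup_{\|\phi\|_\infty,\|\psi\|_\infty\le1}|\langle k,\phi\otimes\psi\rangle|,\qquad
\|k\|_\op=\sup_{\|\phi\|_2,\|\psi\|_2\le1}|\langle k,\phi\otimes\psi\rangle|.
$$
They satisfy $\|k\|_\square\le\|k\|_\op\le\|k\|_2$. The group $G$ of measure preserving bijections of $[0,1]$ acts by $\sigma k(x,y)=k(\sigma x,\sigma y)$, and preserves these norms, $I$ and $S$. It contains the group $\Pi(n)$ of permutations of the intervals $J_i^n$. Write $\tilde k$ for the orbit of $k$, set $I(\tilde k)=I(k)$, and give the orbit space $\tilde\cK$ the distance
$$
d_\square(\tilde k_1,\tilde k_2)=\inf_{\sigma\in G}\|\sigma k_1-k_2\|_\square.
$$
It does not matter whether orbits at distance zero are identified (Remark \ref{good}). Let $\tilde Q_n$ be the image of $Q_n$ in $\tilde\cK$. We prove the two theorems of \cite{cv12}.

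\begin{theorem}\label{main}
Assume \eqref{tail}. For every closed $C\subset\cS$ and every open $U\subset\cS$,
$$
\limsup_{n\to\infty}\frac1{n^2}\log P_n(C)\le-\inf_CJ,\qquad
\liminf_{n\to\infty}\frac1{n^2}\log P_n(U)\ge-\inf_UJ.
$$
\end{theorem}

\begin{theorem}\label{main2}
Assume \eqref{tail}. For every closed $C\subset\tilde\cK$ and every open $U\subset\tilde\cK$,
$$
\limsup_{n\to\infty}\frac1{n^2}\log\tilde Q_n(C)\le-\inf_CI,\qquad
\liminf_{n\to\infty}\frac1{n^2}\log\tilde Q_n(U)\ge-\inf_UI.
$$
\end{theorem}

The proof in \cite{cv12} builds on the one for random graphs in \cite{cv11}. For bounded entries, it estimates small balls of $\tilde\cK$ with a multicolor form of Szemer\'edi's lemma, and passes to closed sets by the compactness theorem of Lov\'asz and Szegedy \cite{ls}. It reaches the spectrum through cycle integrals and polynomial approximation. Unbounded entries are truncated, and the truncation must then be removed from both the probabilities and the rate function. For graphs, the weak regularity lemma of Frieze and Kannan \cite{fk} is known to suffice in place of Szemer\'edi's, as noted in \cite{cdp}. The route through small balls and a compact quotient is retained in the exposition \cite{book} and in the extension to edge weights in a compact space \cite{dizu}. Covering arguments give quantitative bounds in terms of $n$-dependent variational problems \cite{augeri,cd}; to obtain the theorems above from such bounds, one still has to pass to the limit in those problems.

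Here we stay in $\cK$ and use the operator norm, for which $k\mapsto S(k)$ and $k\mapsto\tilde k$ are Lipschitz. The main observation is that every matrix with $I\le L$ can be permuted into one fixed set $\cW_L$, on which weak convergence implies convergence in operator norm. This set depends neither on $n$ nor on an accuracy parameter. The upper bound is then the elementary one for weakly compact sets, multiplied by $n!$. We need no local estimates in the quotient, no compactness theorem for graphons, no cycle integrals and no truncation of the entries. Apart from elementary measure theory and probability, we use only the min--max principle and the fact that closed balls in a separable Hilbert space are weakly compact and weakly metrizable.

Several ingredients are borrowed. The half-space estimate, the union bound over permutations and the tilting in the lower bound all appear in \cite{cv11,cv12}. The proof of the sorting lemma combines the energy increment argument of \cite{fk} (see \cite{bccz} for unbounded kernels) with the rearrangement of nested partitions into intervals used in \cite{ls}. A related multiscale construction for matrices is in \cite{completion}. Obtaining cut convergence from weak convergence after relabeling is the theme of \cite{dh,dghrr}, and the relation between cut convergence and spectra of bounded kernels is studied in \cite{szegedy}. What we add is the reduction of both theorems to the single set $\cW_L$.

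\section{Some lemmas}

Given a finite partition $\cP$ of $[0,1]$ into sets of positive measure, let $k_\cP$ be obtained by averaging $k$ over each product of two classes. For the partition $\{J_i^m\}$ we write $k^{(m)}$. The map $k\mapsto k_\cP$ is an orthogonal projection. It does not increase the cut norm, since the averaging can be moved onto $\phi$ and $\psi$. It does not increase $I$, by Jensen's inequality. Also $\|k^{(m)}-k\|_2\to0$; this is clear for continuous $k$, and follows in general by density.

Call $k\in\cK$ \emph{sorted} if
$$
\|k-k^{(m)}\|_\square\le\epsilon_m\|k\|_2\quad\text{for all }m\ge1,\qquad
\text{where }\ \epsilon_m=\inf_{r=1,2,\dots}\Bigl(\frac2{\sqrt r}+\frac{2^r}{\sqrt m}\Bigr).
$$
Note that $\epsilon_m\to0$.

\begin{lemma}\label{sort}
For every $k\in\cK_n$ there is $\sigma\in\Pi(n)$ such that $\sigma k$ is sorted.
\end{lemma}

\begin{proof}
For $u\in\cK_n$, the quantity $\langle u,\phi\otimes\psi\rangle$ is bilinear in the averages of $\phi$ and $\psi$ over the intervals $J_i^n$. So $\|u\|_\square$ is attained by functions that are constant, and equal to $\pm1$, on each of these intervals. Start from the trivial partition $\cP_0$. Given $\cP_s$, choose such maximizers $\phi_s,\psi_s$ for $u=k-k_{\cP_s}$, and form $\cP_{s+1}$ by splitting each class according to the values of $(\phi_s,\psi_s)$. Then $\cP_s$ has at most $4^s$ classes. Since $\phi_s$ and $\psi_s$ are constant on the classes of $\cP_{s+1}$,
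$$
\|k-k_{\cP_s}\|_\square=|\langle k_{\cP_{s+1}}-k_{\cP_s},\phi_s\otimes\psi_s\rangle|\le\|k_{\cP_{s+1}}-k_{\cP_s}\|_2.
$$
The increments on the right are orthogonal, and their squared norms sum to at most $\|k\|_2^2$. Hence for every $r\ge1$ there is $s<r$ with
\begin{equation}\label{energy}
\|k-k_{\cP_s}\|_\square\le\|k\|_2/\sqrt r.
\end{equation}

Now arrange the $n$ intervals in the lexicographic order of their sign sequences $(\phi_0,\psi_0,\phi_1,\psi_1,\dots)$, breaking ties arbitrarily. Relabel $k$ and the partitions accordingly, which preserves \eqref{energy}. A class of $\cP_s$ is specified by the first $2s$ signs, so every class of every $\cP_s$ is now an interval.

Fix $m$ and $r$, take $s$ as in \eqref{energy}, and put $v=k_{\cP_s}$. Fewer than $4^s$ of the intervals $J_i^m$ have a division point of $\cP_s$ in their interior. Thus $v-v^{(m)}$ vanishes outside a set of area at most $2\cdot4^s/m\le4^r/m$. Since $\|v-v^{(m)}\|_2\le\|k\|_2$, the Cauchy--Schwarz inequality gives $\|v-v^{(m)}\|_1\le2^r\|k\|_2/\sqrt m$. Therefore
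$$
\|k-k^{(m)}\|_\square\le\|k-v\|_\square+\|v-v^{(m)}\|_1+\|(v-k)^{(m)}\|_\square
\le\Bigl(\frac2{\sqrt r}+\frac{2^r}{\sqrt m}\Bigr)\|k\|_2.
$$
Take the infimum over $r$.
\end{proof}

For $0\le L<\infty$, let $\cW_L$ be the set of sorted kernels with $I(k)\le L$. The next lemma is the only one that uses the full strength of \eqref{tail}.

\begin{lemma}\label{weak}
The set $\cW_L$ is bounded in $L^2(D)$. If $k_j\in\cW_L$ and $k_j\to f$ weakly in $\cK$, then $\|k_j-f\|_\op\to0$.
\end{lemma}

\begin{proof}
From $tx\le\theta x^2+t^2/(4\theta)$ we get $\Lambda(t)\le b_\theta+t^2/(4\theta)$, and so $h(x)\ge\theta x^2-b_\theta$. If $I(k)\le L$ and $E\subset D$ has area at most $\delta$, it follows that
\begin{equation}\label{ui}
\|k{\bf 1}_E\|_2\le\omega(\delta):=\inf_{\theta>0}\Bigl(\frac{2L+b_\theta\delta}{\theta}\Bigr)^{1/2}.
\end{equation}
In particular $\|k\|_2\le\omega(1)$. Since every $b_\theta$ is finite, $\omega(\delta)\to0$ as $\delta\to0$.

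Let $k\in\cW_L$ and $u=k-k^{(m)}$. Given $\|\phi\|_2,\|\psi\|_2\le1$ and $t>0$, let $E$ be the set of $(x,y)$ where $|\phi(x)|>t$ or $|\psi(y)|>t$. Its area is at most $2/t^2$. The function $(\phi\otimes\psi){\bf 1}_{D\setminus E}$ is the tensor product of two functions bounded by $t$. Applying \eqref{ui} to both $k$ and $k^{(m)}$, we obtain
$$
|\langle u,\phi\otimes\psi\rangle|\le t^2\|u\|_\square+\|u{\bf 1}_E\|_2\le t^2\epsilon_m\,\omega(1)+2\omega(2/t^2).
$$
With $t^2=\epsilon_m^{-1/2}$, the right side is a number $\eta_m$ that tends to $0$. Thus $\|k-k^{(m)}\|_\op\le\eta_m$ for all $k\in\cW_L$, and
$$
\|k_j-f\|_\op\le\eta_m+\|k_j^{(m)}-f^{(m)}\|_2+\|f^{(m)}-f\|_2.
$$
The middle term involves finitely many averages, so it tends to $0$ by weak convergence. Let $j\to\infty$ and then $m\to\infty$.
\end{proof}

The other two lemmas are standard facts from Cram\'er's theory; for the first, compare \cite[Lemma 5.1.14]{dz}.

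\begin{lemma}\label{tight}
For all $n$ and $L$, we have $Q_n[I(k)>L]\le(4e^{-L/2})^{n^2}$.
\end{lemma}

\begin{proof}
Put $p_+(x)=\mu[x,\infty)$ and $p_-(x)=\mu(-\infty,x]$. Then $e^{\Lambda(t)}\ge e^{tx}p_+(x)$ for $t\ge0$, and $e^{\Lambda(t)}\ge e^{tx}p_-(x)$ for $t\le0$. Hence $e^{h/2}\le p_+^{-1/2}+p_-^{-1/2}$. Since $\mu\{p_\pm\le u\}\le u$ for $0\le u\le1$,
$$
\int e^{h/2}\,d\mu\le2\int_0^1u^{-1/2}\,du=4.
$$
Now $n^2I(k)\le\sum_{i\le j}h(x_{i,j})$, so independence gives $\bbE\,e^{n^2I(k)/2}\le4^{n^2}$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{dual}
For $f\in\cK$ and $T>0$, let $g_T(x,y)$ be the smallest maximizer of $tf(x,y)-\Lambda(t)$ over $t\in[-T,T]$, and let $f_T=\Lambda'(g_T)$. Then $g_T,f_T\in\cK$, and:
\begin{enumerate}
\item[(a)] $\frac12\int_D[fg_T-\Lambda(g_T)]\to I(f)$ as $T\to\infty$;
\item[(b)] if $I(f)<\infty$, then $I(f_T)\le I(f)$, and $\|f_T-f\|_2\to0$ as $T\to\infty$.
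\end{enumerate}
\end{lemma}

\begin{proof}
The maximizer is a bounded nondecreasing function of $f(x,y)$, so $g_T,f_T\in\cK$. The integrand in (a) is nonnegative and increases to $h(f)$, which proves (a).

By concavity of $tf(x,y)-\Lambda(t)$, the value $f_T(x,y)$ is the point of $[\Lambda'(-T),\Lambda'(T)]$ nearest to $f(x,y)$. It lies between $\Lambda'(0)$ and $f(x,y)$, so $h(f_T)\le h(f)$ and $|f_T-f|\le|f-\Lambda'(0)|$. The function $h$ is infinite outside the closure of the interval $\Lambda'(\bbR)$. Thus $I(f)<\infty$ forces $f_T\to f$ almost everywhere, and dominated convergence gives (b).
\end{proof}

\section{Lower bound}

The lower bound needs no sorting. We tilt the entries and control the operator norm by a fourth moment.

\begin{theorem}\label{lower}
If $V\subset\cK$ is open in the operator norm, then
$$
\liminf_{n\to\infty}\frac1{n^2}\log Q_n(V)\ge-\inf_VI.
$$
\end{theorem}

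\begin{proof}
Fix $f\in V$ with $I(f)<\infty$. We show that the left side is at least $-I(f)$. By Lemma \ref{dual}(b), we may assume that $f$ takes values in $[\Lambda'(-T),\Lambda'(T)]$ for some $T$. The values $a_{i,j}$ of $f^{(n)}$ can then be written as $a_{i,j}=\Lambda'(t_{i,j})$ with $|t_{i,j}|\le T$, and $h(a_{i,j})=t_{i,j}a_{i,j}-\Lambda(t_{i,j})$. Define a probability measure by
$$
d\hat Q_n=e^Z\,dQ_n,\qquad Z=\sum_{i\le j}\,[t_{i,j}x_{i,j}-\Lambda(t_{i,j})].
$$
Under $\hat Q_n$, the variables $y_{i,j}=x_{i,j}-a_{i,j}$, $i\le j$, are independent and centered. Their fourth moments are bounded by a constant $c=c(\mu,T)$. For the symmetric matrix $Y=\{y_{i,j}\}$,
$$
\hat\bbE\,\|k-f^{(n)}\|_\op^4\le\frac{\hat\bbE\operatorname{tr}Y^4}{n^4}
=\frac1{n^4}\sum_{i,j,p,q}\hat\bbE\,[y_{i,j}y_{j,p}y_{p,q}y_{q,i}]\le\frac{6c}n.
$$
Indeed, terms with four distinct indices vanish, and each of the at most $6n^3$ others is bounded by $c$, by H\"older's inequality. Since $\|f^{(n)}-f\|_\op\to0$, we get $\hat Q_n(V)\to1$.

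Under $\hat Q_n$, the variance of $Z$ is $O(n^2)$ and its mean is
$$
\sum_{i\le j}h(a_{i,j})=n^2I(f^{(n)})+\frac12\sum_ih(a_{i,i})\le n^2I(f)+O(n).
$$
For any $\delta>0$, Chebyshev's inequality gives $\hat Q_n[Z\le n^2(I(f)+\delta)]\to1$. Hence
$$
Q_n(V)=\hat\bbE\,[e^{-Z}{\bf 1}_V]\ge(1-o(1))\,e^{-n^2(I(f)+\delta)},
$$
and $\delta$ is arbitrary.
\end{proof}

\section{Upper bound}

After sorting, we can use the usual argument for compact sets, as in \cite[Theorem 4.5.3]{dz}. We give it in full.

\begin{theorem}\label{upper}
Let $A\subset\cK$ be closed in the operator norm, and suppose that $A\cap\cK_n$ is invariant under $\Pi(n)$ for every $n$. Then
$$
\limsup_{n\to\infty}\frac1{n^2}\log Q_n(A)\le-\inf_AI.
$$
\end{theorem}

\begin{proof}
Fix a real number $a<\inf_AI$, and choose $L\ge0$ with $4e^{-L/2}\le e^{-a}$. Let $F$ be the weak closure of $A\cap\cW_L$. Since $\cW_L$ is bounded, $F$ is weakly compact, and each of its points is the weak limit of a sequence in $A\cap\cW_L$. By Lemma \ref{weak}, that sequence converges in operator norm. Hence $F\subset A$.

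If $k\in A\cap\cK_n$ and $I(k)\le L$, then Lemma \ref{sort} gives $\sigma\in\Pi(n)$ with $\sigma k\in F$. Since $Q_n$ is invariant under $\Pi(n)$, Lemma \ref{tight} yields
\begin{equation}\label{union}
Q_n(A)\le e^{-an^2}+n!\,Q_n(F).
\end{equation}

For bounded $g\in\cK$, consider the weakly open set
$$
H_g=\Bigl\{k\in\cK:\ \frac12\int_D[kg-\Lambda(g)]>a\Bigr\}.
$$
Since $I>a$ on $F$, these sets cover $F$ by Lemma \ref{dual}(a). A finite number $N$ of them suffices, and $N$ does not depend on $n$. If $g_{i,j}$ are the values of $g^{(n)}$, then
\begin{align*}
\log\bbE\exp\Bigl[\frac{n^2}2\langle k,g\rangle\Bigr]
&=\sum_{i<j}\Lambda(g_{i,j})+\sum_i\Lambda\Bigl(\frac{g_{i,i}}2\Bigr)\\
&\le\frac12\sum_{i,j}\Lambda(g_{i,j})\le\frac{n^2}2\int_D\Lambda(g).
\end{align*}
The first inequality uses the convexity of $\Lambda$ and $\Lambda(0)=0$, and the second is Jensen's. By Markov's inequality, $Q_n(H_g)\le e^{-an^2}$. Thus \eqref{union} gives
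$$
Q_n(A)\le(1+N\,n!)\,e^{-an^2}.
$$
Since $\log n!=o(n^2)$, the theorem follows on letting $a\uparrow\inf_AI$.
\end{proof}

\section{Contraction}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
The min--max principle for a compact self-adjoint operator $k$ on $L^2[0,1]$ states that
$$
u_j^+(S(k))=\inf_{\operatorname{codim}M=j-1}\ \sup_{\phi\in M,\ \|\phi\|_2=1}\langle k,\phi\otimes\phi\rangle,
$$
where $M$ ranges over closed subspaces. Applied to $k$ and $-k$, it shows that each $u_j^\pm(S(k))$ is $1$-Lipschitz in the operator norm. Together with $\|\cdot\|_\square\le\|\cdot\|_\op$, this gives
\begin{equation}\label{lip}
d(S(k_1),S(k_2))\le\|k_1-k_2\|_\op,\qquad d_\square(\tilde k_1,\tilde k_2)\le\|k_1-k_2\|_\op.
\end{equation}
Let $\pi$ be either of the maps $k\mapsto S(k)$ and $k\mapsto\tilde k$. It is continuous in the operator norm and invariant under every $\Pi(n)$. It sends $Q_n$ to $P_n$ or to $\tilde Q_n$. In both cases the asserted rate at a point $z$ is $\inf\{I(k):\pi(k)=z\}$. Apply Theorem \ref{lower} to $V=\pi^{-1}(U)$ and Theorem \ref{upper} to $A=\pi^{-1}(C)$.
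\end{proof}

\begin{remark}\label{good}
The same lemmas show that both rate functions are lower semicontinuous, with compact level sets. First, $I(k)=\sup_mI(k^{(m)})$. One inequality is Jensen's, and the other is Fatou's lemma along a subsequence on which $k^{(m)}\to k$ almost everywhere. Each $I(k^{(m)})$ is a lower semicontinuous function of finitely many block averages. So $I$ is lower semicontinuous on $\cK$, both weakly and in the cut norm. In particular, if $\|\sigma_jk_1-k_2\|_\square\to0$, then $I(k_2)\le I(k_1)$, and equality holds by symmetry. Thus $I$ takes the same value on orbits at distance zero.

Next, let $z_j$ be points of rate at most $L$. Choose $k_j$ with $\pi(k_j)=z_j$ and $I(k_j)\le L+1/j$, and then $n_j$ with $\|k_j^{(n_j)}-k_j\|_2\le1/j$. Sorting $k_j^{(n_j)}$ gives $f_j\in\cW_{L+1/j}$, and $\pi(f_j)$ is within $1/j$ of $z_j$ by \eqref{lip}. By Lemma \ref{weak}, a subsequence of $f_j$ converges weakly and in operator norm to some $f$, and $I(f)\le L$. Along this subsequence, $z_j$ converges to $\pi(f)$, which has rate at most $L$.
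\end{remark}

\end{document}
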